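\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}
\usepackage[margin=0.9in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\eps}{\epsilon}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1.}}

\begin{document}

\title{\bf Classifying the Analogues of the Multivariate Normal for Dependence in Clustered Data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Methods for clustered binary, categorical and count data are routinely motivated by the lack of a joint distribution that does for these responses what the multivariate normal does for continuous ones. Many substitutes have been proposed, and each gives up some property of the normal. We show that this cannot be avoided, and we identify the outcomes for which it can.

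We study parametric models, on an arbitrary outcome space, that are regular at independence and closed under relabeling, independent products, marginalization and conditioning. Every such model has interactions of order one only, of order at most two, or of all orders. In the last case it needs at least $2^m-1$ parameters for a cluster of size $m$. In the middle case, an analytic model is, near independence, a Gaussian random-effects model whose response log-likelihood is exactly quadratic in the random effect. Conversely, every scalar likelihood of this kind with bounded curvature generates such a model, with a closed-form density. The middle case is impossible for categorical responses, and for analytic models with Poisson, negative binomial, zero-inflated count or gamma margins. For binary data, only the independence models and the saturated model remain.
\end{abstract}

\noindent\textit{Keywords:} Clustered data; Closure under conditioning; Correlation regression; Multivariate binary distribution; Reproducibility

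\section{Introduction}

\subsection{Background and Overview}

Four properties make the multivariate normal convenient for clustered data. Members of a cluster can be relabeled. Independent subclusters can be combined. Dropping an observation leaves a normal distribution, so that clusters of unequal size fit in one model. Conditioning on an observation also leaves a normal distribution, so that prediction and imputation stay within the model. All this costs one dependence parameter per pair, and independence is a regular point at which the usual tests apply.

No comparable model has been found for discrete responses. \citet{LZ} gave this as a reason for introducing generalized estimating equations. \citet{WLT} extend that approach by regressing the generalized $z$-transformation of the correlation matrix \citep{AH} on covariates. They too specify only two moments, on the grounds that a suitable joint distribution is out of reach outside the Gaussian case. This raises three questions.
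\begin{enumerate}
\item \textbf{Existence:} Is there an analogue of the multivariate normal for binary, categorical or count data?
\item \textbf{Parsimony:} If pairwise parameters are not enough, do interactions of some bounded order suffice?
\item \textbf{Uniqueness:} Which models, for any kind of response, share the properties of the normal?
\end{enumerate}
Our answer to all three can be summarized as
\[
\text{(Informal)}\qquad \text{a closed, regular model is independent, of Gaussian type, or exponentially large.}
\]

\subsection{Existing Methods}

For binary data, the quadratic exponential model \citep{ZP} is closed under conditioning but not under marginalization; \citet{CW} study it as an analogue of the normal and approximate its margins. The multivariate probit \citep{AS} has the opposite defect. The saturated model has both properties and $2^m-1$ parameters \citep{DDW}. Determinantal distributions \citep{Macchi,Arai} have both properties and $O(m^2)$ parameters, but their dependence parameters have zero score at independence. \citet{Joe} discusses such trade-offs for general margins.

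For continuous data, \citet{FGS} review families that are stable under marginalization and conditioning, and show that stability passes to mixtures and monotone transformations. \citet{SJC} characterize a related property within the elliptical and Archimedean classes. Closest to the models that appear below is the multivariate reciprocal inverse Gaussian family of \citet{LW}, which \citet{SZ} represent through Brownian hitting times. It is stable under marginalization and, up to translation, conditioning, although its support moves with the parameter. Exactly quadratic log-likelihoods are studied by \citet{Geyer}, and mixed models with closed-form likelihood by \citet{LGR}.

These works construct families or characterize them within a given class. We know of no earlier classification that assumes no functional form.

\subsection{Our Contributions}

Theorem~\ref{thm:tri} shows that a closed, regular model with one three-way interaction has interactions of every order. It is a counterpart for models of the theorem of \citet{Mar} that a cumulant generating function cannot be a polynomial of degree above two. Theorem~\ref{thm:rep} gives the exact form of the analytic models that stop at order two, and Proposition~\ref{prop:conv} is a converse that produces non-Gaussian examples. Theorem~\ref{thm:no} excludes such models for the standard non-Gaussian responses.

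The proofs attach weakly dependent auxiliary observations to a cluster and compare the results of integrating them out and of conditioning on them. The tools are classical: the decomposition of \citet{Hoeffding}, Taylor calculus with nilpotent symbols \citep{Weil}, and the Gaussian differential identity used by \citet{Plackett}.

Section~\ref{sec:meth} states the conditions and the classification. Section~\ref{sec:resp} applies it to non-Gaussian responses, and Section~\ref{sec:ex} gives examples. The main proofs are in the Supplementary Material.

\section{Methodology}\label{sec:meth}

\subsection{Model Settings}

Consider a cluster $y=(y_1,\dots,y_m)$ of responses in a measurable space $\cY$. Fix a baseline law $\nu$ on $\cY$, for instance a Bernoulli or Poisson law with a particular mean. A \emph{model} $\cM$ is a sequence of families
\[
\cM_m=\{p_\theta:\theta\in\Theta_m\},\qquad m=1,2,\dots,
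\]
of everywhere positive probability densities with respect to $\nu^m$. Here $\Theta_m$ is an open neighborhood of $0$ in $\R^{D_m}$, and $p_0\equiv1$. The vector $\theta$ contains both marginal and dependence parameters, and in a regression it is selected by the covariates.

\head{Regularity conditions} We assume the following for all cluster sizes.
\begin{itemize}
\item[(A1)] For each $y$, the map $\theta\mapsto p_\theta(y)$ is $C^\infty$. Its derivatives at $0$ may be taken under the integral over any one coordinate, with the others fixed. The Fisher information at $0$ is finite and nonsingular.
\item[(A2)] Each of the following operations sends members with parameters near $0$ to a member of the model: (a) permuting coordinates; (b) forming the independent product of two members; (c) integrating out a coordinate; (d) conditioning on the value of a coordinate. The new parameter is a $C^\infty$ function of the old ones and vanishes when they do. In (d), the neighborhood of $0$ may depend on the value.
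\end{itemize}
We call the model \emph{analytic} if $\theta\mapsto p_\theta(y)$ is real analytic on $\Theta_m$ for every $m$ and $y$.

Both conditions concern only a neighborhood of one independence distribution. When $\cY$ is finite and $\nu$ has full support, they hold for any model that is closed under the four operations and is a smooth submanifold of the simplex near $\nu^m$.

\subsection{Classification by Interaction Order}

Let $\cT_m$ be the span of the scores $\partial p_\theta/\partial\theta_k$ at $0$, and let $E_j$ denote integration over $y_j$ against $\nu$. The \emph{interactions of order $k$} form the space
\[
\cN_k=\{h\in\cT_k:E_1h=\dots=E_kh=0\},\qquad d_k=\dim\cN_k .
\]
We say that the model \emph{allows dependence} if $d_2>0$.

\begin{thm}\label{thm:tri}
Under (A1)--(A2), $D_m=\sum_{k=1}^m\binom mk d_k$, and exactly one of the following holds.
\begin{itemize}
\item[(i)] $d_k=0$ for all $k\ge2$, and every member with $\theta$ near $0$ is the product of its margins.
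\item[(ii)] $d_2>0$ and $d_k=0$ for all $k\ge3$, so that $D_m=md_1+\binom m2d_2$.
\item[(iii)] $d_k>0$ for all $k$, so that $D_m\ge2^m-1$ for all $m$.
\end{itemize}
\end{thm}

The bound in (iii) is attained by the densities $1+\sum_{A\neq\emptyset}\theta_A\prod_{i\in A}\phi(y_i)$, for any bounded $\phi$ with mean zero and positive variance. The multivariate normal belongs to case (ii), which we now describe.

\subsection{Our Approach with Quadratic Likelihoods}

Let $s:\cY\to\R^r$, and let $\tau(y)$ be a symmetric $r\times r$ matrix with operator norm $\|\tau(y)\|\le K$ for all $y$, where $0<K<\infty$. We call
\begin{equation}\label{eq:f}
f_a(y)=\exp\{a^\top s(y)-\tfrac12a^\top\tau(y)a\},\qquad a\in\R^r,
\end{equation}
a \emph{quadratic family} if $\int f_a\,d\nu=1$ for every $a$. Fatou's lemma along rays then shows that $\tau$ is positive semidefinite almost everywhere.

For a cluster, stack the vectors $s(y_i)$ into $S\in\R^{mr}$, and let $T$ be block diagonal with blocks $\tau(y_i)$. For $b\in\R^{mr}$ and a symmetric $mr\times mr$ matrix $V$, define
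\begin{equation}\label{eq:p}
p_{b,V}(y)=|I+VT|^{-1/2}\exp\big\{b^\top S-\tfrac12b^\top Tb+\tfrac12(S-Tb)^\top(I+VT)^{-1}V(S-Tb)\big\}.
\end{equation}
For positive semidefinite $V$, completing the square shows that this is the density of the mixed model
\begin{equation}\label{eq:mixed}
(a_1,\dots,a_m)\sim \mathrm N(b,V),\qquad y_i\mid a\ \sim f_{a_i}\ \text{ independently}.
\end{equation}

\begin{prop}\label{prop:conv}
Let \eqref{eq:f} be a quadratic family.
\begin{itemize}
\item[(a)] For $\|V\|<1/(4K)$, the function $p_{b,V}$ is a probability density. Its margins are obtained by deleting blocks of $b$ and $V$. For $V$ near $0$, its conditional density given $y_m$ is $p_{b',V'}$, where, with $s=s(y_m)$ and $\tau=\tau(y_m)$,
\[
b'=b_{-m}+V_{-m,m}(I+\tau V_{mm})^{-1}(s-\tau b_m),\qquad
V'=V_{-m,-m}-V_{-m,m}(I+\tau V_{mm})^{-1}\tau V_{m,-m}.
\]
\item[(b)] Let $c=1/(8K)$. For $\|V\|<c$, the density $p_{b,V}$ is that of a mixed model with random effects $\mathrm N(b,V+cI)$ and response densities $p_{a_i,-cI}$, whose logarithms are quadratic in $a_i$.
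\item[(c)] If $r=1$ and $\int s^2d\nu>0$, the densities in (a) form an analytic model that satisfies (A1)--(A2), with $D_m=m(m+3)/2$.
\end{itemize}
\end{prop}

Our main result is that dependence in case (ii) can arise in no other way.

\begin{thm}\label{thm:rep}
Let an analytic model satisfy (A1)--(A2) and belong to case (ii). Then there are a quadratic family with $\int ss^\top d\nu=I$, and a $d_2$-dimensional algebra $\cA$ of $r\times r$ matrices, closed under transposition and containing $I$, such that for every $m$:
\begin{itemize}
\item[(a)] $p_{b,V}\in\cM_m$ for all small $b$ and all small symmetric $V$ whose $r\times r$ blocks lie in $\cA$;
\item[(b)] near $\theta=0$, the members of $\cM_m$ whose univariate margins all equal $\nu$ are exactly the densities $p_{0,V}$ from (a) in which $V$ has zero diagonal blocks.
\end{itemize}
\end{thm}

The conditions mention neither latent variables nor normality, yet they force Gaussian random effects. With one dependence parameter per pair, $\cA$ consists of the multiples of $I$, and the dependence is described by a single latent $m\times m$ covariance matrix. Larger algebras occur for vector responses, as in the invariant normal models of \citet{Andersson}.

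\section{Analysis of Binary, Categorical and Count Responses}\label{sec:resp}

\begin{thm}\label{thm:no}
Let a model satisfy (A1)--(A2) and allow dependence. Then $D_m\ge2^m-1$ for all $m$ in each of the following situations.
\begin{itemize}
\item[(a)] The space $\cY$ is finite.
\item[(b)] The model is analytic, and for some $h\in\cN_2$ and $z\in\cY$ the function $h(\cdot,z)$ is nonzero and attains its maximum or minimum at a point of positive $\nu$-mass.
\item[(c)] The model is analytic, and no nonzero score in $\cT_1$ is sub-Gaussian under $\nu$.
\end{itemize}
If $\cY$ has $q$ points, all of positive mass, and $D_2=q^2-1$, then $D_m=q^m-1$ for all $m$.
\end{thm}

\head{Binary and categorical responses} For binary data, $D_m$ cannot exceed $2^m-1$. A closed, regular model that allows any dependence therefore contains every distribution near $\nu^m$. The same is true for categorical data whenever the two-way tables are unrestricted.

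\head{Count responses} Each function $h(\cdot,z)$ in (b) is a score of $\cM_1$, and an eventually monotone sequence attains its maximum or its minimum. Hence (b) applies whenever $\nu$ has support $\{0,1,2,\dots\}$ and the univariate scores are eventually monotone. This includes the Poisson and negative binomial families and their zero-inflated versions, at interior parameter values. Whatever the univariate family, (b) also applies if the bivariate model has a nonzero interaction score that is monotone in one count.

\head{Continuous responses} For the gamma, inverse Gaussian and beta families, every nonzero score has an exponential tail, so (c) applies. More generally, suppose that $\cM_1$ lies in an exponential family in which no nonconstant linear combination of the sufficient statistics is bounded. In Theorem~\ref{thm:rep}, the entries of $\tau$ are such combinations up to additive constants, so $\tau$ is constant. Normalization gives $\tau=I$, and then $S\sim\mathrm N(b,I+V)$ under $p_{b,V}$. The model is thus a multivariate normal model for transformed responses.

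\section{Additional Examples}\label{sec:ex}

\head{No condition can be dropped} Each binary model in Table~\ref{tab} has $O(m^2)$ parameters and satisfies all of our conditions but one.

\begin{table}[h]
\centering
\begin{tabular}{ll}
\toprule
\textbf{Binary model} & \textbf{Condition that fails}\\
\midrule
Inhomogeneous Markov chains & Permutations\\
Probabilities that are quadratic polynomials in $y$ & Independent products\\
Quadratic exponential & Marginalization\\
Multivariate probit & Conditioning\\
Determinantal & Nonsingular information\\
\bottomrule
\end{tabular}
\caption{Parsimonious binary models and the property that each gives up.}\label{tab}
\end{table}

\head{Non-Gaussian members of case (ii)} Let $B$ be a standard Brownian motion and $L$ a bounded positive stopping time. Optional stopping shows that $y=(B_L,L)$, with $s=B_L$ and $\tau=L$, gives a quadratic family. Following \citet{Root}, take $L=\inf\{t:t\ge\rho(B_t)\}$ for a bounded, continuous, positive function $\rho$. Then $L=\rho(B_L)$, so the response is the scalar $y=B_L$, with $s(y)=y$ and $\tau=\rho$. Constant $\rho$ gives the multivariate normal. Every other choice also has the closed-form density \eqref{eq:p} and all four closure properties. In \eqref{eq:mixed} one may take $V=vR$ for any $v>0$ and any correlation matrix $R$, and the margins do not depend on $R$. A regression for the generalized $z$-transformation of $R$ then has an exact likelihood.

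\head{Counts with oscillating scores} Some restriction on the scores is needed for counts. Let $\varphi$ be the standard normal density, and let $g$ be continuous with $\delta\varphi\le g\le\varphi$ for some $\delta>0$. Choose a continuous, compactly supported $\psi$ with $0\le\psi\le g/2$ and $\int\psi\ge\frac13\int g$. Convolve $\psi$ with a narrow normal density and replace the integral by a fine Riemann sum. This gives a finite positive combination $g_1$ of normal densities with variances below one, such that $g_1\le\frac34g$ and $\int g_1\ge\frac14\int g$. The first inequality holds near the support of $\psi$ by uniform approximation, and elsewhere because the tails of $g_1$ lie below $\frac34\delta\varphi$.

Starting from $g=\varphi$ and repeating with $g-g_1$, we obtain $\mathrm N(0,1)=\sum_{k\ge0}w_k\mathrm N(\mu_k,v_k)$ with $w_k>0$ and $v_k<1$. Comparing moment generating functions shows that $\nu\{k\}=w_k$, $s(k)=\mu_k$ and $\tau(k)=1-v_k$ define a quadratic family, with $s\ne0$. Proposition~\ref{prop:conv}(c) then gives a count model in case (ii). By Theorem~\ref{thm:no}(b), its score $s$ attains neither its supremum nor its infimum.

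\section{Discussion}

Our results do not say that given means and correlations admit no joint distribution. They say that, for the usual non-Gaussian responses, no parsimonious family of such distributions can behave like the multivariate normal. An analyst must
\begin{enumerate}
\item give up one of the closure properties, as probit and log-linear models do;
\item accept a singularity at independence, as determinantal models do; or
\item leave the joint distribution unspecified, as estimating equations and generalized correlation regression do.
\end{enumerate}

Two questions remain open. The first is to classify the closed models that are singular at independence. The second is whether a Poisson baseline can occur in case (ii) when the scores are allowed to oscillate.

\begin{thebibliography}{99}\small
\bibitem[Andersson(1975)]{Andersson} Andersson, S. (1975). Invariant normal models. \emph{Ann. Statist.} 3, 132--154.
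\bibitem[Arai(2021)]{Arai} Arai, T. (2021). Multivariate binary probability distribution in the Grassmann formalism. \emph{Phys. Rev. E} 103, 062104.
\bibitem[Archakov and Hansen(2021)]{AH} Archakov, I. and Hansen, P. R. (2021). A new parametrization of correlation matrices. \emph{Econometrica} 89, 1699--1715.
\bibitem[Ashford and Sowden(1970)]{AS} Ashford, J. R. and Sowden, R. R. (1970). Multi-variate probit analysis. \emph{Biometrics} 26, 535--546.
\bibitem[Cox and Wermuth(1994)]{CW} Cox, D. R. and Wermuth, N. (1994). A note on the quadratic exponential binary distribution. \emph{Biometrika} 81, 403--408.
\bibitem[Dai et~al.(2013)]{DDW} Dai, B., Ding, S. and Wahba, G. (2013). Multivariate Bernoulli distribution. \emph{Bernoulli} 19, 1465--1483.
\bibitem[Faul et~al.(2024)]{FGS} Faul, A., Ginsbourger, D. and Spycher, B. (2024). Easy conditioning far beyond Gaussian. arXiv:2409.16003.
\bibitem[Geyer(2013)]{Geyer} Geyer, C. J. (2013). Asymptotics of maximum likelihood without the LLN or CLT or sample size going to infinity. \emph{IMS Collections} 10, 1--24.
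\bibitem[Hoeffding(1948)]{Hoeffding} Hoeffding, W. (1948). A class of statistics with asymptotically normal distribution. \emph{Ann. Math. Statist.} 19, 293--325.
\bibitem[Joe(1997)]{Joe} Joe, H. (1997). \emph{Multivariate Models and Dependence Concepts}. Chapman \& Hall.
\bibitem[Lee et~al.(2017)]{LGR} Lee, J. Y. L., Green, P. J. and Ryan, L. M. (2017). Conjugate generalized linear mixed models for clustered data. arXiv:1709.06288.
\bibitem[Letac and Weso{\l}owski(2020)]{LW} Letac, G. and Weso{\l}owski, J. (2020). Multivariate reciprocal inverse Gaussian distributions from the Sabot--Tarr\`es--Zeng integral. \emph{J. Multivariate Anal.} 175, 104559.
\bibitem[Liang and Zeger(1986)]{LZ} Liang, K.-Y. and Zeger, S. L. (1986). Longitudinal data analysis using generalized linear models. \emph{Biometrika} 73, 13--22.
\bibitem[Macchi(1975)]{Macchi} Macchi, O. (1975). The coincidence approach to stochastic point processes. \emph{Adv. Appl. Probab.} 7, 83--122.
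\bibitem[Marcinkiewicz(1939)]{Mar} Marcinkiewicz, J. (1939). Sur une propri\'et\'e de la loi de Gauss. \emph{Math. Z.} 44, 612--618.
\bibitem[Plackett(1954)]{Plackett} Plackett, R. L. (1954). A reduction formula for normal multivariate integrals. \emph{Biometrika} 41, 351--360.
\bibitem[Root(1969)]{Root} Root, D. H. (1969). The existence of certain stopping times on Brownian motion. \emph{Ann. Math. Statist.} 40, 715--718.
\bibitem[Sabot and Zeng(2020)]{SZ} Sabot, C. and Zeng, X. (2020). Hitting times of interacting drifted Brownian motions and the vertex reinforced jump process. \emph{Ann. Probab.} 48, 1057--1085.
\bibitem[St\"ober et~al.(2013)]{SJC} St\"ober, J., Joe, H. and Czado, C. (2013). Simplified pair copula constructions: limitations and extensions. \emph{J. Multivariate Anal.} 119, 101--118.
\bibitem[Wang et~al.(2025)]{WLT} Wang, Y., Leng, C. and Tang, C. Y. (2025). Generalized correlation regression for disentangling dependence in clustered data. arXiv:2509.01774.
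\bibitem[Weil(1953)]{Weil} Weil, A. (1953). Th\'eorie des points proches sur les vari\'et\'es diff\'erentiables. In \emph{G\'eom\'etrie diff\'erentielle}, 111--117. CNRS.
\bibitem[Zhao and Prentice(1990)]{ZP} Zhao, L. P. and Prentice, R. L. (1990). Correlated binary regression using a quadratic exponential model. \emph{Biometrika} 77, 642--648.
\end{thebibliography}

\newpage
\begin{center}{\Large\bf Supplementary Material}\end{center}
\appendix

\section{Calculation with Expansions}

Throughout this section we assume (A1)--(A2).

\subsection{Expansions at Independence}

Let $\eps_1,\dots,\eps_n$ be commuting symbols with $\eps_j^2=0$. Write $\eps_A=\prod_{j\in A}\eps_j$ and $\eps_*=\eps_1\cdots\eps_n$. Smooth functions are evaluated at polynomials in these symbols by Taylor's formula. This amounts to treating the $\eps_j$ as small numbers and discarding every term that contains a square, so identities between smooth functions remain valid.

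An \emph{expansion} is an expression $P(y)=1+\sum_{A\ne\emptyset}\eps_AP_A(y)$ with real functions $P_A$. We write $P\in\cM$ if $P=p_\theta$ for some $\theta=\sum_{A\ne\emptyset}\eps_A\theta_A$. For example, $1+\eps_1h\in\cM$ if and only if $h\in\cT_m$. All identities between functions are pointwise unless stated otherwise.

The scores are linearly independent. We can therefore choose points $y^1,\dots,y^{D_m}\in\cY^m$ such that $\theta\mapsto(p_\theta(y^k))_k$ has a smooth local inverse $\chi$ at $\theta=0$. Put
\[
\theta(P)=\chi\{P(y^1),\dots,P(y^{D_m})\},\qquad F(P)=P-p_{\theta(P)}.
\]
Each value $F(P)(y)$ is a smooth function of finitely many values of $P$. We write $F'$ for its derivative.

\begin{lemma}\label{lem:calc}
\begin{itemize}
\item[(a)] The four operations in (A2) preserve the relation $P\in\cM$, and the operators $E_j$ commute on such expansions.
\item[(b)] $P\in\cM$ if and only if $F(P)=0$.
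\item[(c)] If $P\in\cM$ and $Z$ is a real function, then $P+\eps_*Z\in\cM$ if and only if $Z\in\cT_m$.
\item[(d)] If $P|_{\eps_j=0}\in\cM$ for every $j$, then $P-\eps_*Z\in\cM$ for some real function $Z$.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), take Taylor coefficients in the identities of (A2), differentiating under the integral by (A1). The integrals commute for real $\theta$ by Tonelli's theorem, and hence for the coefficients. Part (b) holds because $\theta(p_\theta)=\theta$.

For (c), note that $F(P+\eps_*Z)=\eps_*F'(1)Z$. The function $F'(1)Z$ is $Z$ minus the element of $\cT_m$ that agrees with $Z$ at the points $y^k$, so the kernel of $F'(1)$ is $\cT_m$. In (d), $F(P)$ vanishes whenever one symbol is set to zero. Thus $F(P)=\eps_*Z$ for some $Z$, and $P-\eps_*Z=p_{\theta(P)}$.
\end{proof}

We record three consequences. First, if $P\in\cM$, then $E_jP\in\cM$ as a function of all $m$ variables, since we may integrate out $y_j$ and restore it as an independent coordinate. In particular $E_j\cT_m\subseteq\cT_m$. Second, $\cT_m=\ker F'(1)$ is defined by linear relations among finitely many values, so a pointwise integral of elements of $\cT_m$ lies in $\cT_m$.

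Third, let $g(e)$ be a family of functions depending smoothly on a vector $e$, with $g(0)=1$. The coefficient of $\eps_A$ in $F\{g(\sum_j\eps_je_j)\}$ is the mixed derivative of $F\circ g$ at $0$ in the directions $e_j$, $j\in A$. So if $g(\sum_j\eps_je_j)\in\cM$ whenever each $e_j$ lies in a given set, the same holds when each $e_j$ lies in the span of that set. We refer to this as \emph{multilinearity}.

\subsection{Joining Interactions}

\begin{lemma}\label{lem:glue}
Let $h(x,y)\in\cN_k$ and $h'(x,z)\in\cN_l$, with $k,l\ge2$. Here $x$ is one coordinate, and $y$ and $z$ are disjoint blocks of $k-1$ and $l-1$ coordinates. There is a function $W(x,y,z)$ with $E_xW=E_yW=E_zW=0$ such that
\begin{equation}\label{eq:glue}
1+\eps_1h+\eps_2h'+\eps_1\eps_2W\in\cM .
\end{equation}
For each $x$, the function $hh'-W$ of $(y,z)$ lies in $\cT_{k+l-2}$. Moreover, $E_x(hh')\in\cN_{k+l-2}$.
\end{lemma}

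\begin{proof}
Both $h$ and $h'$ lie in $\cT_{k+l-1}$. If $u$ and $u'$ are the corresponding parameter directions, then $p_{\eps_1u+\eps_2u'}$ has the form \eqref{eq:glue} for some $W$. Applying $E_x$, $E_y$ and $E_z$ shows that
\[
1+\eps_1\eps_2E_xW,\qquad 1+\eps_2h'+\eps_1\eps_2E_yW,\qquad 1+\eps_1h+\eps_1\eps_2E_zW
\]
belong to $\cM$. By Lemma~\ref{lem:calc}(c), the functions $E_xW$, $E_yW$ and $E_zW$ are scores. We may therefore replace $W$ by $(1-E_x)(1-E_y)(1-E_z)W$, which proves the first claim.

Conditioning $1+\eps_1h$ on any one coordinate shows that fixing that coordinate sends $h$ into $\cN_{k-1}$. Consequently,
\begin{equation}\label{eq:sections}
h(x,y)=\sum_\alpha e_\alpha(x)h_\alpha(y),\qquad h_\alpha\in\cN_{k-1},
\end{equation}
where $(e_\alpha)$ is an orthonormal basis of $\cN_1$. Indeed, $h(\cdot,y)\in\cN_1$ for every $y$, and each $h_\alpha$ is a linear combination of finitely many functions $h(x,\cdot)$. The same applies to $h'$.

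The $x$-margin of \eqref{eq:glue} is $1$, so \eqref{eq:glue} belongs to $\cM$ as a function of $(y,z)$ for each fixed $x$. So does the independent product $\{1+\eps_1h(x,y)\}\{1+\eps_2h'(x,z)\}$. Lemma~\ref{lem:calc}(c) gives $hh'-W\in\cT_{k+l-2}$. Integrating over $x$, we find that
\begin{equation}\label{eq:contract}
E_x(hh')=\sum_\alpha h_\alpha(y)h'_\alpha(z)
\end{equation}
lies in $\cT_{k+l-2}$. It has mean zero in each coordinate, so it lies in $\cN_{k+l-2}$.
\end{proof}

\begin{lemma}\label{lem:pairs}
For each nonempty $A\subseteq\{1,\dots,n\}$, let $c_A\in\cT_{|A|}$. Then $\exp\{\sum_A\eps_Ac_A(z_A)\}\in\cM$.
\end{lemma}

\begin{proof}
The expansion equals $\prod_A(1+\eps_Ac_A)$. Consider $F\{\prod_A(1+\delta_Ac_A)\}$ as a smooth function of real numbers $\delta_A$. After the substitution $\delta_A=\eps_A$, only the Taylor terms $\delta_{A_1}\cdots\delta_{A_k}$ with disjoint $A_1,\dots,A_k$ remain. The coefficient of such a term is the top coefficient of $F\{\prod_i(1+\eta_ic_{A_i})\}$, for new symbols $\eta_i$. It vanishes, because the argument of $F$ is an independent product of expansions in $\cM$.
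\end{proof}

\section{Theory}

\subsection{Proof of Theorem~\ref{thm:tri}}

The commuting projections $E_j$ preserve $\cT_m$. Hence $\cT_m$ is the direct sum, over nonempty $A\subseteq\{1,\dots,m\}$, of the spaces of scores that depend only on $y_A$ and have mean zero in each of these coordinates. By closure under marginalization, products and permutations, the summand for $A$ is a copy of $\cN_{|A|}$. This gives the formula for $D_m$.

Suppose that $k\ge2$ and $0\neq h\in\cN_k$. By \eqref{eq:sections}, $d_{k-1}>0$. Taking $h'=h$ in \eqref{eq:contract} gives an element of $\cN_{2k-2}$, which is nonzero because it equals $\sum_\alpha h_\alpha(y)^2$ at $z=y$. Thus $\{k:d_k>0\}$ is an initial segment of the positive integers, and it contains $2k-2$ whenever it contains $k\ge2$. If it contains $3$, it is unbounded. This proves the trichotomy.

In case (i), the map that sends the parameters of $m$ univariate members to the parameter of their product is an immersion between spaces of dimension $md_1$. Its image therefore contains a neighborhood of $0$. \qed

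\subsection{Proof of Proposition~\ref{prop:conv}}

Normalization gives $\int e^{a^\top s}d\nu\le e^{K|a|^2/2}$. Averaging over $a\sim\mathrm N\{0,I/(2K)\}$ shows that $e^{|s|^2/(4K)}$ is integrable. For complex symmetric $V$ with $\|V\|<1/(4K)$ we have $\|(I+VT)^{-1}V\|\le1/(3K)$. Hence $|p_{b,V}|\le Ce^{|S|^2/(4K)}$ when $b$ ranges over a bounded complex set. The integral of $p_{b,V}$ over any set of coordinates is therefore holomorphic in $(b,V)$, and it may be differentiated under the integral sign.

For small positive definite $V$, the formulas in (a) follow from \eqref{eq:mixed} and Bayes' rule. These matrices form an open set, so the formulas extend by analyticity. In the same way, the identity $\int p_{a,V_0}\,\mathrm N(da;b,V+cI)=p_{b,V_0+V+cI}$ holds for small positive definite $V_0$, by convolution. Both sides are analytic on $\|V_0\|<2c$, since the Hessian of $\log p_{a,V_0}$ in $a$ has norm at most $4K/3$ and $\|V+cI\|<1/(4K)$. Taking $V_0=-cI$ proves (b).

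For (c), closure under permutations and products is immediate from \eqref{eq:p}, and it remains to check the information. The scores are
\[
s(y_i),\qquad \tfrac12\{s(y_i)^2-\tau(y_i)\},\qquad s(y_i)s(y_j)\quad(i<j).
\]
They are square integrable. They are linearly independent unless $\tau=s^2-\lambda s$ almost everywhere for some $\lambda$. Suppose this holds, with $\lambda\ge0$ after changing the sign of $s$ if necessary. For $a<0$, we have $\log f_a\le0$ where $s\ge0$, and $\log f_a\le as-a^2s^2/2\le1/2$ where $s<0$. As $a\to-\infty$, $f_a$ tends almost everywhere to the indicator of $\{s=0\}$. Dominated convergence gives $\nu\{s=0\}=1$, a contradiction. \qed

\subsection{Proof of Theorem~\ref{thm:rep}}

We assume case (ii). Analyticity is not used until Step 5.

\head{Step 1: The algebra} Let $s=(s_1,\dots,s_r)^\top$ be an orthonormal basis of the span of the functions $h(\cdot,z)$, for $h\in\cN_2$ and $z\in\cY$. The vectors $s(z)$ span $\R^r$. Since $\cN_2$ is closed under exchanging its two arguments,
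\[
\cN_2=\{s(x)^\top Hs(z):H\in\cA\}
\]
for a space $\cA$ of matrices that is closed under transposition. By \eqref{eq:contract}, $\cA$ is closed under multiplication. The sum of $HH^\top$ over a basis of $\cA$ is positive definite, by the choice of $s$. The Cayley--Hamilton theorem then gives $I\in\cA$.

Apply Lemma~\ref{lem:glue} to $h=s(x)^\top Hs(y)$ and $h'=s(x)^\top H's(z)$. For each $x$, the function $hh'-W$ lies in $\cN_2$, so
\[
hh'-W=s(y)^\top\tau_{H,H'}(x)s(z),\qquad \tau_{H,H'}(x)\in\cA .
\]
The function $W$ is unique because $\cN_3=0$. By its construction, $\tau_{H,H'}$ is bilinear in $(H,H')$, and by uniqueness $\tau_{H',H}=\tau_{H,H'}^\top$. On $\mathcal E=\cA\otimes\R^r$, define a linear map $\pi$ and a symmetric bilinear form $B_x$ by
\[
\pi(H\otimes v)=Hv,\qquad B_x(H\otimes v,H'\otimes v')=v^\top\tau_{H,H'}(x)v',
\]
and put $g_x(e)=\exp\{s(x)^\top\pi e-\frac12B_x(e,e)\}$.

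\head{Step 2: Attaching many observations to one}

\begin{lemma}\label{lem:star}
For all $n$ and $H_1,\dots,H_n\in\cA$, the expansion
\[
P_n(x,z_1,\dots,z_n)=g_x\Big(\sum_{j=1}^n\eps_jH_j\otimes s(z_j)\Big)
\]
belongs to $\cM$, and $E_xP_n=1$.
\end{lemma}

\begin{proof}
For $n=1$ this is the definition of $\cA$, and for $n=2$ it is \eqref{eq:glue}. Let $n\ge3$, and write $E_j$ for integration over $z_j$. The coefficient of $\eps_j$ in $P_n$ is linear in $s(z_j)$, so $E_jP_n=P_n|_{\eps_j=0}$. By induction, this belongs to $\cM$.

Lemma~\ref{lem:calc}(d) gives $Z$ with $P'=P_n-\eps_*Z\in\cM$. Both $E_jP_n$ and $E_jP'$ belong to $\cM$, so each $E_jZ$ is a score. By Lemma~\ref{lem:calc}(c) we may replace $Z$ by $\prod_j(1-E_j)Z$, and so assume that $E_jZ=0$ for every $j$.

The $x$-margin of $P'$ is now $1$, so $P'(x,\cdot)\in\cM$ for each $x$. Also $P_n(x,\cdot)\in\cM$ by Lemma~\ref{lem:pairs}, since its logarithm is
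\[
\sum_j\eps_j\,s(x)^\top H_js(z_j)-\sum_{j<k}\eps_j\eps_k\,s(z_j)^\top\tau_{H_j,H_k}(x)s(z_k).
\]
Hence $Z(x,\cdot)\in\cT_n$. It has mean zero in each coordinate and $\cN_n=0$, so $Z=0$ and $P_n\in\cM$.

By induction, $E_xP_n=1+\eps_*Z'$ for some $Z'$, and $Z'\in\cT_n$ because $E_xP_n\in\cM$. Since $E_jE_xP_n=E_xE_jP_n=1$, we have $Z'\in\cN_n=0$.
\end{proof}

\head{Step 3: The quadratic likelihood} Conditioning on $z_1,\dots,z_n$ in Lemma~\ref{lem:star} and using multilinearity, we obtain
\begin{equation}\label{eq:g}
g\Big(\sum_j\eps_je_j\Big)\in\cM\qquad\text{for all } e_1,\dots,e_n\in\mathcal E .
\end{equation}
In particular, every derivative of $g$ at $0$ of positive order is integrable in $x$, with integral zero.

Suppose that $\pi e=0$, and let $e'$ be arbitrary. The coefficient of $t^4$ in $g(te+ue')$ is $B(e,e)^2/8$, so $B(e,e)=0$ almost everywhere. The coefficient of $t^2u^2$ then equals $B(e,e')^2/2$ almost everywhere, so $B(e,e')=0$ almost everywhere. Moreover,
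\[
g(\eps_1e+\eps_2e')=1+\eps_2s^\top\pi e'-\eps_1\eps_2B(e,e'),
\]
so $B(e,e')\in\cT_1$ by \eqref{eq:g} and Lemma~\ref{lem:calc}(c). A score that vanishes almost everywhere vanishes identically, by (A1). Thus $B_x$ factors through $\pi$.

With $\tau=\tau_{I,I}$, we conclude that $g_x(e)=f_{\pi e}(x)$, where $f_a$ is defined by \eqref{eq:f}. Hence
\begin{equation}\label{eq:zero}
\int\partial_a^\alpha f_a\big|_{a=0}\,d\nu=0\qquad\text{for every multi-index }\alpha\ne0 .
\end{equation}

\head{Step 4: The Gaussian random effects} Fix $m$, and let $G(a)=\prod_{i=1}^mf_{a_i}(x_i)$ for $a\in\R^{mr}$. Write $\partial_v$ for the derivative in $a$ along $v$. Let $\mathcal U$ be the space of $mr\times r$ matrices whose $m$ blocks lie in $\cA$. For $U\in\mathcal U$, put
\[
\Delta_U=\nabla^\top UU^\top\nabla=\int\partial^2_{Us(w)}\,\nu(dw).
\]

\begin{lemma}\label{lem:heat}
For all $k,n\ge0$ and all $U'_l,U_j\in\mathcal U$, the expansion
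\begin{equation}\label{eq:heat}
P(x,z_1,\dots,z_n)=\prod_{l=1}^k(1+\eta_l\Delta_{U'_l})\prod_{j=1}^n\big(1+\eps_j\partial_{U_js(z_j)}\big)\,G\,\Big|_{a=0}
\end{equation}
belongs to $\cM$, where the $\eta_l$ are further symbols with square zero. Its integral over $x$ is $1$.
\end{lemma}

\begin{proof}
The last claim follows from \eqref{eq:zero}. For the first, we use induction on $k$, for all $n$ at once.

For $k=0$, we have $P=G\{\sum_j\eps_jU_js(z_j)\}$. If each $U_j$ has a single nonzero block, this is an independent product of expansions from Lemma~\ref{lem:star}. The general case follows by multilinearity.

Assume the claim for $k$. Write $\xi=(x,z_1,\dots,z_n)$, let $U\in\mathcal U$, and let $w$ be a new coordinate. Let $P_1(w)$ and $P_2(w)$ be the functions of $\xi$ obtained by inserting $\partial_{Us(w)}$ and $\partial^2_{Us(w)}$ in \eqref{eq:heat}. Then $E_\xi P_1=E_wP_1=0$. We must show that $P+\eta E_wP_2\in\cM$ for a new symbol $\eta$, or equivalently that $F'(P)E_wP_2=0$.

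Take new symbols $t_1,t_2$. Apply the induction hypothesis with two extra coordinates, and condition on both of them being equal to $w$. This gives, as a function of $\xi$,
\begin{equation}\label{eq:one}
P+(t_1+t_2)P_1(w)+t_1t_2P_2(w)\in\cM .
\end{equation}

With one extra coordinate, the hypothesis gives $P+t_1P_1(w)=p_{\theta_0+t_1\theta_1}$ as a function of $(\xi,w)$, where $\theta_0$ and $\theta_1$ are polynomials in the old symbols. Consider
\[
Q=p_{\theta_0+(t_1+t_2)\theta_1}=P+(t_1+t_2)P_1(w)+t_1t_2Z(w),
\]
where the last equality defines $Z$. Integrating out $w$ gives $P+t_1t_2E_wZ\in\cM$, so $F'(P)E_wZ=0$. The $w$-margin of $Q$ is $1+t_1t_2\zeta(w)$, where $\zeta=E_\xi Z$ and $E_w\zeta=0$. Conditioning $Q$ on $w$ therefore gives
\begin{equation}\label{eq:two}
P+(t_1+t_2)P_1(w)+t_1t_2\{Z(w)-\zeta(w)P\}\in\cM .
\end{equation}

Apply $F$ to \eqref{eq:one} and \eqref{eq:two} and subtract. We obtain
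\[
F'(P)\{Z(w)-\zeta(w)P-P_2(w)\}=0\qquad\text{for every }w .
\]
At each point, $F'(P)$ is a linear combination of finitely many evaluations, so we may integrate over $w$. The first two terms vanish, which leaves $F'(P)E_wP_2=0$.
\end{proof}

Let $\mathcal S$ be the space of symmetric $mr\times mr$ matrices with blocks in $\cA$. Since $I\in\cA$, polarization shows that the matrices $UU^\top$, $U\in\mathcal U$, span $\mathcal S$. The vectors $Us(z)$ span $\R^{mr}$.

For fixed $x$, the function \eqref{eq:p} satisfies $p_{b,0}=G(b)$, and its derivative in $V$ along $UU^\top$ is $\frac12\nabla_b^\top UU^\top\nabla_b\,p_{b,V}$. This holds for small positive definite $V$ by Gaussian convolution, and hence for all small $V$ by analyticity of the formula. Thus \eqref{eq:heat} equals $p_{b,V}$ at $b=\sum_j\eps_jU_js(z_j)$ and $V=2\sum_l\eta_lU_l'U_l'^\top$. Conditioning on the $z_j$ and using multilinearity, we conclude that
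\begin{equation}\label{eq:flat}
\text{all derivatives of }(b,V)\mapsto F(p_{b,V})(x)\text{ on }\R^{mr}\times\mathcal S\text{ vanish at }0 .
\end{equation}

\head{Step 5: From Taylor series to densities} Now let the model be analytic. Then $\theta(b,V):=\theta(p_{b,V})$ is analytic on a ball around $0$, with values in $\Theta_m$. The ball does not depend on $x$, since $\theta(\cdot)$ uses only finitely many fixed points. By \eqref{eq:flat}, $p_{\theta(b,V)}(x)$ and $p_{b,V}(x)$ have the same Taylor series for every $x$.

We first show that $\tau$ is bounded. Take $m=1$, $b=0$ and $V=vI$, and let $\theta(0,vI)$ be analytic for $|v|<v_0$. Let $\lambda_k$ be the eigenvalues of $\tau(x)$, and let $c_k$ be the coordinates of $s(x)$ in a corresponding orthonormal eigenbasis. For $|v|<\min\{v_0,1/\|\tau(x)\|\}$,
\[
\log p_{\theta(0,vI)}(x)=\sum_{k=1}^r\Big\{\frac{vc_k^2}{2(1+v\lambda_k)}-\frac12\log(1+v\lambda_k)\Big\}.
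\]
The right side is unbounded as $v\to-1/\lambda$, where $\lambda\neq0$ is an eigenvalue of largest modulus. The left side is continuous on $(-v_0,v_0)$. Hence $\|\tau(x)\|\le K:=1/v_0$ for every $x$.

For any $m$, it follows that $p_{b,V}(x)$ is analytic on a ball that does not depend on $x$. So $p_{b,V}=p_{\theta(b,V)}$ near $0$, which proves (a).

Next we show that $f_a$ is a density for every $a$. For a unit vector $u$, put $\sigma=u^\top s$ and $\kappa=u^\top\tau u$. The derivative of order $2n$ of $f_{tu}$ at $t=0$ is
\[
\prod_{j=1}^n(\sigma^2-\kappa\omega_j^2),
\]
where $\pm\omega_j$ are the zeros of the Hermite polynomial of degree $2n$ for the standard normal weight. These satisfy $\omega_j^2\le8n$. The product is at least $(\sigma^2/2)^n$ where $\sigma^2\ge16Kn$, and it is at most $(24Kn)^n$ in modulus elsewhere. Its integral is zero by \eqref{eq:zero}. Therefore
\begin{equation}\label{eq:subg}
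\int\sigma^{2n}d\nu\le(48Kn)^n+(16Kn)^n\le(64Kn)^n ,
\end{equation}
so $\sigma$ is sub-Gaussian. The function $a\mapsto\int f_a\,d\nu$ is thus entire, and by \eqref{eq:zero} it equals $1$.

Finally, we prove (b). The map $\mu$ that sends $\theta$ to the parameters of its $m$ univariate margins is a submersion at $0$, since forming products is a right inverse. Near $0$, the set $\mu^{-1}(0)$ is therefore a manifold of dimension $D_m-md_1=\binom m2d_2$. It consists of the members whose margins equal $\nu$. Indeed, if $p_\eta=1$ almost everywhere along a sequence of nonzero $\eta\to0$ in $\Theta_1$, then a nonzero score would vanish almost everywhere.

By Proposition~\ref{prop:conv}(a), the map $V\mapsto\theta(0,V)$ sends small matrices in $\mathcal S$ with zero diagonal blocks into $\mu^{-1}(0)$. These matrices also form a space of dimension $\binom m2d_2$. The map is an immersion, because its score in the direction $V$ is $\sum_{i<j}s(x_i)^\top V_{ij}s(x_j)$. Its image thus contains a neighborhood of $0$ in $\mu^{-1}(0)$. \qed

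\subsection{Proof of Theorem~\ref{thm:no}}

By Theorem~\ref{thm:tri}, it suffices to exclude case (ii). Suppose that it holds, and construct $s$ and $\tau$ as above. The components of $s$ are nonzero scores in $\cT_1$, so \eqref{eq:subg} contradicts (c).

In situation (b), we have $h(\cdot,z)=\sigma=u^\top s$ for some $u\ne0$. Put $\kappa=u^\top\tau u$. By Step 5,
\begin{equation}\label{eq:entire}
\int e^{t\sigma-t^2\kappa/2}\,d\nu=1\qquad\text{for all complex }t .
\end{equation}
In situation (a), take any $u\ne0$ and discard the points of zero mass. The left side of \eqref{eq:entire} is then a finite sum of entire functions, so \eqref{eq:entire} follows from \eqref{eq:zero} without analyticity of the model.

In both situations, after changing the sign of $u$ if necessary, $\sigma$ attains its maximum $M$ at a point $y_0$ of positive mass. Since $\sigma$ has mean zero and positive variance, $M>0$. Take $t=(1+\mathrm i)\sqrt\omega$ with $\omega>0$, so that $t^2/2=\mathrm i\omega$. Then
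\[
\int e^{t(\sigma-M)}e^{-\mathrm i\omega\kappa}\,d\nu=e^{-tM}\longrightarrow0\qquad(\omega\to\infty).
\]
The contribution of $\{\sigma<M\}$ tends to zero by dominated convergence. Hence $\int_{\{\sigma=M\}}e^{-\mathrm i\omega\{\kappa-\kappa(y_0)\}}d\nu\to0$. But the average of this integral over $\omega\in[0,L]$ converges, as $L\to\infty$, to $\nu\{\sigma=M,\ \kappa=\kappa(y_0)\}>0$. This is a contradiction.

For the last assertion, $D_2=q^2-1$ implies that $d_1=q-1$ and $\cN_2=\cN_1\otimes\cN_1$. By \eqref{eq:sections}, $\cN_k\subseteq\cN_1^{\otimes k}$. By \eqref{eq:contract} with $l=2$, the space $\cN_k$ is invariant under every linear map of $\cN_1$ applied in any one coordinate. It is nonzero by (a) and Theorem~\ref{thm:tri}, so $\cN_k=\cN_1^{\otimes k}$. Therefore $D_m=\sum_{k=1}^m\binom mk(q-1)^k=q^m-1$. \qed

\end{document}
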